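\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks,breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsc}{\mathfrak{sc}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\supp}{\operatorname{supp}}

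\title[Compactness in an interval of cardinals and $A$-equivalence]
{Compactness in an Interval of Cardinals and Free Abelian Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang has shown that the free Abelian topological group $A(X)$ determines
whether $X$ is countably compact. We extend this theorem to
$[\kappa,\lambda]$-compactness of $X$, and of every product $X\times Z$,
for all regular $\kappa$ and all $\lambda\ge\kappa$ with
$\cf([\lambda]^{<\kappa},\subseteq)=\lambda$. If $\kappa$ is singular or
$\cf\lambda<\kappa$, then $[\kappa,\lambda]$-compactness is not even an
$M$-invariant. The same is true of all the remaining pairs unless
Shelah's equality $\cov=\pp$ fails. For uncountable $\kappa$, the positive
result holds for $l$-equivalence. Initial $\lambda$-compactness is always
an $A$-invariant, and it is an $l$-invariant exactly when $\lambda$ is at
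least a certain cardinal between $\add(\cN)$ and $\cof(\cN)$. In
particular, the $l$-invariance of initial $\omega_1$-compactness is
independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

By a space we mean a nonempty Tychonoff space. We write $F(X)$ and $A(X)$
for the free and the free Abelian topological group over $X$ in the sense
of Markov, and $C_p(X)$ for the space of continuous real functions on $X$
with the pointwise topology. Two spaces are $M$-equivalent,
$A$-equivalent or $l$-equivalent when the corresponding groups $F(\cdot)$,
groups $A(\cdot)$ or linear spaces $C_p(\cdot)$ are topologically
isomorphic. Each of these relations implies the next.

Let $\kappa\le\lambda$ be infinite cardinals. A space is
\emph{$[\kappa,\lambda]$-compact} if each of its open covers of size at
most $\lambda$ has a subcover of size less than $\kappa$. The case
$\kappa=\omega$ is called \emph{initial $\lambda$-compactness}. When the
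size of the cover is not restricted, one speaks of \emph{final
$\kappa$-compactness}.

Compactness is an $A$-invariant \cite[Section~7.10]{AT}. Velichko \cite{V}
proved that the Lindel\"of property is an $l$-invariant, and Bouziad
\cite{B} extended this to the Lindel\"of number. Recently Huang
\cite[Theorem~1.2]{H} solved Open Problem~7.10.1 of \cite{AT} by showing
that countable compactness, which is $[\omega,\omega]$-compactness, is an
$A$-invariant. These theorems concern the two ends of the range in the
following question.

\begin{question}\label{q:main}
For which $\kappa\le\lambda$ is $[\kappa,\lambda]$-compactness preserved by
$M$-equivalence, by $A$-equivalence, or by $l$-equivalence?
\end{question}

A related result of Krupski \cite{K} is that $\lambda$-pseudocompactness,
a weakening of initial $\lambda$-compactness, is preserved even by uniform
homeomorphisms of function spaces, for every $\lambda$. The answer to
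Question~\ref{q:main}, in contrast, depends on the cardinals. Put
\[
 u(\kappa,\lambda)=\cf([\lambda]^{<\kappa},\subseteq).
\]
Our first result is the following.

\begin{theorem}\label{thm:A}
Let $\kappa\le\lambda$ be infinite cardinals.
\begin{enumerate}
\item Suppose that $\kappa$ is regular and $u(\kappa,\lambda)=\lambda$. If
$X$ and $Y$ are $A$-equivalent, then for every space $Z$,
\[
 X\times Z\text{ is $[\kappa,\lambda]$-compact}
 \quad\Longleftrightarrow\quad
 Y\times Z\text{ is $[\kappa,\lambda]$-compact}.
\]
When $\kappa>\omega$, it is enough that $X$ and $Y$ be $l$-equivalent.
\item If $\kappa$ is singular or $\cf\lambda<\kappa$, then there are two
$M$-equivalent pseudocompact spaces exactly one of which is
$[\kappa,\lambda]$-compact.
\item If $\cov=\pp$ holds, then the conclusion of \textup{(2)} holds for
every pair $\kappa\le\lambda$ that is not covered by \textup{(1)}.
\end{enumerate}
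\end{theorem}

Huang's theorem is the case of (1) in which $\kappa=\lambda=\omega$ and $Z$
is a point. Since $u(\omega,\lambda)=\lambda$, initial
$\lambda$-compactness is an $A$-invariant for every $\lambda$. Parts (1)
and (2) are theorems of ZFC, and under GCH they already cover all pairs.
The hypothesis $\cov=\pp$ is stated in Section~\ref{sec:prelim}. Whether
it is provable is a form of an open problem of Shelah (see
\cite[Problem~1.14]{Sh2} and \cite[Question~4]{E}), and we know of no model
in which it fails. We have not been able to remove it from (3).

Theorem~\ref{thm:A} says nothing about $l$-equivalence when
$\kappa=\omega$. To settle this case, let $\cZ$ be the ideal of subsets of
$\omega$ of asymptotic density zero. Following Fridy \cite{Fri}, call $x$ a
\emph{statistical cluster point} of a sequence $(w_n)$ if
$\{n:w_n\in O\}\notin\cZ$ for every neighbourhood $O$ of $x$. We say that
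a space has \emph{property} (S) if every sequence in it has a statistical
cluster point. Such a space is countably compact. Let $\fsc$ be the least
infinite cardinal $\lambda$ such that all initially $\lambda$-compact
spaces have property (S), and let $\cN$ be the ideal of Lebesgue null sets.

\begin{theorem}\label{thm:l}
Property \textup{(S)} is an $l$-invariant. Initial $\lambda$-compactness is
an $l$-invariant if and only if $\lambda\ge\fsc$. Moreover,
\[
 \add(\cN)\le\fsc\le\cof(\cN).
\]
\end{theorem}

The positive results rest on Huang's idea of fixing, on an open set of
ultrafilters, the pattern in which letters coincide in the limit. We use
it in the form of Lemma~\ref{lem:atom}. The $M$-equivalent pairs are
obtained from Okunev's retraction construction \cite{O}, combined in one
case with a variant of Mi\v{s}\v{c}enko's space \cite{Mi}. The connection
between $\cZ$ and convergent sequences of finitely supported measures,
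which underlies Theorem~\ref{thm:l}, was studied by Marciszewski and Sobota
\cite{MS} for countable spaces with one non-isolated point.

\section{Notation and preliminary facts}\label{sec:prelim}

Ordinals carry the order topology, except when they serve as discrete
index sets. Closed subspaces, continuous images and finite unions of
$[\kappa,\lambda]$-compact spaces are $[\kappa,\lambda]$-compact. If every
subset of size at most $\lambda$ of a space lies in a compact subspace,
then the space is initially $\lambda$-compact. Otherwise we could take a
cover of size at most $\lambda$ with no finite subcover and choose a point
outside each finite union of its members; these points would lie in no
compact subspace.

The set of words of length at most $n$ in $A(X)$ is denoted by $A_n(X)$.
The next proposition collects the results that we quote.

\begin{proposition}\label{prop:known}
\leavevmode
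\begin{enumerate}
\item $M$-equivalent spaces are $A$-equivalent.
\item Pseudocompactness is an $l$-invariant.
\item A pseudocompact subspace of $A(X)$ lies in some $A_n(X)$.
\item If $X$ is pseudocompact, then $X$ meets every nonempty
$G_\delta$-subset of $\beta X$, and the natural homomorphism
$F(X)\to F(\beta X)$ is a topological embedding.
\item If $K$ is compact and $\theta$ is an uncountable regular cardinal,
then $\beta(K\times\theta)=K\times(\theta+1)$.
\item Any fewer than $\add(\cN)$ members of $\cZ$ are contained, each
modulo a finite set, in a single member of $\cZ$. Also,
$\cf(\cZ,\subseteq)=\cof(\cN)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (3), see \cite[Proposition~7.10.1 and Corollary~7.5.4]{AT}.
Item (2) holds even for uniform homeomorphisms \cite{U}. The two halves of
(4) are Hewitt's theorem (see \cite[Theorem~1.2]{K}) and the
Nummela--Pestov theorem \cite[Section~7.7]{AT}. Item (5) follows from
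Glicksberg's theorem \cite{G}, because $K\times\theta$ is pseudocompact and
$\beta\theta=\theta+1$. Item (6) is due to Fremlin \cite[\S526]{Fre}; see
also \cite{HH}.
\end{proof}

Let $T:C_p(X)\to C_p(Y)$ be a linear homeomorphism. The continuous linear
functionals on $C_p(X)$ are the finitely supported signed measures on $X$.
Hence the formulas
\[
 \mu_y(f)=(Tf)(y),\qquad \nu_x(g)=(T^{-1}g)(x)
\]
define nonzero finitely supported measures $\mu_y$ on $X$ and $\nu_x$ on
$Y$. Writing $\delta_y$ for the unit mass at $y$, we have
\begin{equation}\label{eq:inverse}
 \delta_y=\sum_{x\in\supp\mu_y}\mu_y(\{x\})\,\nu_x.
\end{equation}
Let $Y_N$ be the set of those $y\in Y$ for which each of the measures
$\mu_y$ and $\nu_x$, $x\in\supp\mu_y$, has at most $N$ atoms, all with
masses in $[-N,N]$. Clearly $Y=\bigcup_{N<\omega}Y_N$.

A topological isomorphism $h:A(Y)\to A(X)$ gives such a map $T$, namely
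$Tf=\hat f\circ h|_Y$, where $\hat f:A(X)\to\R$ is the homomorphism
extending $f$. Reading words as measures with integer masses, we have
$\mu_y=h(y)$ and $\nu_x=h^{-1}(x)$. By Proposition~\ref{prop:known}(2)
and~(3),
\begin{equation}\label{eq:bounded}
 \text{if $T$ comes from $h$ and $X$ is pseudocompact, then $Y=Y_N$ for
 some $N$.}
\end{equation}

Finally, we recall two definitions from \cite{Sh1}. Let $\chi$ be a
singular cardinal and let $\cf\chi\le\tau<\chi$. The covering number
$\cov(\chi,\chi,\tau^+,2)$ is the least size of a subfamily of
$[\chi]^{<\chi}$ such that every set in $[\chi]^{\le\tau}$ is contained in
one of its members. The pseudopower $\pp_\tau(\chi)$ is the supremum of
the cardinals $\cf(\prod\fa/\cD)$, where $\fa$ is a set of at most $\tau$
regular cardinals cofinal in $\chi$, and $\cD$ is an ultrafilter on $\fa$
containing no bounded subset of $\chi$. By $\cov=\pp$ we mean that
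\[
 \cov(\chi,\chi,\tau^+,2)=\pp_\tau(\chi)
 \qquad\text{whenever }\cf\chi\le\tau<\chi.
\]

\section{Positive answers to Question~\ref{q:main}}\label{sec:positive}

Let $\cF$ be a proper filter on a discrete set $I$. A set $P\subseteq I$
is \emph{positive} if it meets every member of $\cF$. For positive $P$,
put
\[
 \Omega(P)=\{p\in\beta I:\cF\cup\{P\}\subseteq p\}.
\]
These sets are nonempty and form a clopen base of the compact space
$\Omega(I)$. A map from $I$ to a compact space and its continuous
extension to $\beta I$ are denoted by the same letter. The value of the
extension at $p$ is the limit of the map along $p$.

\begin{definition}\label{def:dense}
A space $X$ is \emph{densely $\cF$-compact} if, for every map $s:I\to X$
and every positive set $P$, there is $p\in\Omega(P)$ along which $s$
converges in $X$.
\end{definition}

For the cofinite filter on $\omega$ this is countable compactness, and for
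an ultrafilter $p$ it is $p$-compactness. Let $\cF_{\kappa,\lambda}$ be the
filter on $[\lambda]^{<\kappa}$ generated by the sets
$\hat a=\{b:a\subseteq b\}$, where $a\in[\lambda]^{<\kappa}$.

\begin{lemma}\label{lem:fine}
Let $\kappa$ be regular and let $u(\kappa,\lambda)=\lambda$. A space $X$ is
$[\kappa,\lambda]$-compact if and only if it is densely
$\cF_{\kappa,\lambda}$-compact.
\end{lemma}

\begin{proof}
Suppose that an open cover $\{U_\xi:\xi<\lambda\}$ has no subcover of size
less than $\kappa$. For $a\in[\lambda]^{<\kappa}$, choose
$s(a)\notin\bigcup_{\xi\in a}U_\xi$. For each $\xi$, the set
$\{a:s(a)\notin U_\xi\}$ belongs to $\cF_{\kappa,\lambda}$. Hence $s$
converges along no ultrafilter extending this filter.

Conversely, let $X$ be $[\kappa,\lambda]$-compact, and let $s$ and $P$ be
as in Definition~\ref{def:dense}. Fix a cofinal family
$\mathcal A\subseteq[\lambda]^{<\kappa}$ of size $\lambda$. Since $\kappa$
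is regular, any fewer than $\kappa$ of the closed sets
$\overline{s(P\cap\hat a)}$, $a\in\mathcal A$, have a common point. So
some point $x$ lies in all of them. The sets $s^{-1}(O)\cap P\cap\hat a$,
where $O$ is a neighbourhood of $x$ and $a\in\mathcal A$, form a filter
base. Any ultrafilter containing it belongs to $\Omega(P)$, and $s$
converges to $x$ along it.
\end{proof}

The following lemma is the central step of Huang's proof \cite{H}, with
continuous real coefficients in place of constant integer ones.

\begin{lemma}\label{lem:atom}
Let $\Omega$ and $L$ be spaces. Let $y,c_{ij}:\Omega\to L$ and
$q_i,s_{ij}:\Omega\to\R$ be finitely many continuous maps, and put
$\sigma_i(p)=\sum_js_{ij}(p)\delta_{c_{ij}(p)}$. Suppose that
\[
 \delta_{y(p)}=\sum_iq_i(p)\sigma_i(p)\qquad(p\in\Omega).
\]
Then there are an index $i$ and a nonempty open set $U\subseteq\Omega$
such that $y(p)\in\supp\sigma_i(p)$ for all $p\in U$.
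\end{lemma}

\begin{proof}
The sets $E_{ij}=\{p:c_{ij}(p)=y(p)\}$ are closed. Start with $W=\Omega$
and go through these sets in turn, replacing $W$ by $W\setminus E_{ij}$
whenever the latter is nonempty. We end with a nonempty open set $W$ which,
for each $(i,j)$, is either contained in $E_{ij}$ or disjoint from it. On
$W$ the functions
\[
 a_i(p)=\sigma_i(p)(\{y(p)\})=\sum_{j:\,W\subseteq E_{ij}}s_{ij}(p)
\]
are continuous and satisfy $\sum_iq_ia_i=1$. So for some $i$ the open set
$U=\{p\in W:a_i(p)\ne0\}$ is nonempty.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $T:C_p(X)\to C_p(Y)$ be a linear homeomorphism, let $y:I\to Y$ be a
map, and let $P$ be a positive set with $y(P)\subseteq Y_N$. Then there
are a positive set $P'\subseteq P$ and a map $x:I\to X$ with the following
property: if $x$ converges in $X$ along some $p\in\Omega(P')$, then $y$
converges in $Y$ along the same $p$.
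\end{lemma}

\begin{proof}
Changing $y$ outside $P$, we may assume that $y(I)\subseteq Y_N$. After
repeating atoms with coefficient zero if necessary, we can write, for
$t\in I$,
\[
 \mu_{y(t)}=\sum_{i=1}^Nq_i(t)\delta_{x_i(t)},
 \qquad
 \nu_{x_i(t)}=\sum_{j=1}^Ns_{ij}(t)\delta_{c_{ij}(t)},
\]
where $x_i(t)\in X$, $c_{ij}(t)\in Y$, and all coefficients lie in
$[-N,N]$. Extend $y$ and $c_{ij}$ to maps $\beta I\to\beta Y$, and extend
$q_i$ and $s_{ij}$ to maps $\beta I\to[-N,N]$. Define measures
$\sigma_i(p)$ on $\beta Y$ as in Lemma~\ref{lem:atom}.

For $g\in C(\beta Y)$, the equality $g(y(p))=\sum_iq_i(p)\sigma_i(p)(g)$
holds on $I$ by \eqref{eq:inverse}, and hence on $\beta I$ by continuity.
Thus Lemma~\ref{lem:atom} applies on $\Omega(P)$. It gives an index $i$
and a positive set $P'\subseteq P$ such that $y(p)\in\supp\sigma_i(p)$ for
all $p\in\Omega(P')$.

Put $x=x_i$, and suppose that $x$ converges to $z\in X$ along
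$p\in\Omega(P')$. For $g\in C(\beta Y)$ the function $T^{-1}(g|_Y)$ is
continuous at $z$, so
\[
 \nu_z(g)=\lim_{t\to p}\nu_{x(t)}(g)=\sigma_i(p)(g).
\]
Hence $\sigma_i(p)=\nu_z$, and $y(p)\in\supp\nu_z\subseteq Y$.
\end{proof}

\begin{theorem}\label{thm:filter}
Let $\cF$ be any proper filter. Suppose that $X$ and $Y$ are
$A$-equivalent, or that they are $l$-equivalent and $\cF$ is closed under
countable intersections. If $Z$ is a space and $X\times Z$ is densely
$\cF$-compact, then so is $Y\times Z$.
\end{theorem}

\begin{proof}
Let $T:C_p(X)\to C_p(Y)$ be the linear homeomorphism given by the
equivalence. Fix a map $(y,z):I\to Y\times Z$ and a positive set $P_0$. We
first find $N$ such that $P=P_0\cap y^{-1}(Y_N)$ is positive. If $\cF$ is
closed under countable intersections, such an $N$ exists because
$Y=\bigcup_NY_N$.

Otherwise $X$ and $Y$ are $A$-equivalent, and there are sets $B_n\in\cF$
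such that $D=I\setminus\bigcap_nB_n$ is positive. For $t\in D$, let $n(t)$
be the least $n$ with $t\notin B_n$, and put $n(t)=0$ outside $D$. Then
$n(t)\to\infty$ along every $p\in\Omega(D)$. Given a sequence $(w_n)$ in
$X\times Z$, the map $t\mapsto w_{n(t)}$ converges along some such $p$, and
its limit is a cluster point of $(w_n)$. So $X\times Z$ is countably
compact, and therefore $X$ is pseudocompact. By \eqref{eq:bounded},
$Y=Y_N$ for some $N$, and $P=P_0$ is positive.

Now take $P'$ and $x$ from Lemma~\ref{lem:transfer}. By hypothesis,
$(x,z)$ converges in $X\times Z$ along some
$p\in\Omega(P')\subseteq\Omega(P_0)$. Then $(y,z)$ converges in
$Y\times Z$ along $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(1)}]
Combine Lemma~\ref{lem:fine} with Theorem~\ref{thm:filter}. If $\kappa$ is
regular and uncountable, then $\cF_{\kappa,\lambda}$ is closed under
countable intersections.
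\end{proof}

Recall that a space is \emph{linearly Lindel\"of} if it is
$[\rho,\rho]$-compact for every uncountable regular cardinal $\rho$.

\begin{corollary}\label{cor:products}
\leavevmode
\begin{enumerate}
\item Let $X$ and $Y$ be $A$-equivalent. For each $n\ge1$ and each
$\lambda$, the space $X^n$ is initially $\lambda$-compact if and only if
$Y^n$ is.
\item Let $X$ and $Y$ be $l$-equivalent. For every space $Z$, the products
$X\times Z$ and $Y\times Z$ have the same Lindel\"of number, and one of them
is linearly Lindel\"of if and only if the other is.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), use Theorem~\ref{thm:A}(1) to replace the factors one at a time.
For (2), note that a regular $\kappa$ satisfies $u(\kappa,\kappa)=\kappa$,
and that $u(\kappa,\lambda)=\lambda$ for all $\lambda=2^\tau$ with
$\tau\ge\kappa$.
\end{proof}

When $Z$ is a point, the first assertion of (2) is the theorem of Velichko
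and Bouziad.

\section{Negative answers to Question~\ref{q:main}}\label{sec:negative}

We use a standard device for prescribing the Stone--\v{C}ech
compactification. Let $X$ be a subspace of a compact space $K$, and let
$\theta$ be an uncountable regular cardinal. Put
\[
 \widetilde K=K\times(\theta+1),\qquad
 \widetilde X=(K\times\theta)\cup(X\times\{\theta\}).
\]

\begin{lemma}\label{lem:thick}
The space $\widetilde X$ is pseudocompact and
$\beta\widetilde X=\widetilde K$. If $\theta>\lambda$ or $\theta<\kappa$,
then $\widetilde X$ is $[\kappa,\lambda]$-compact if and only if $X$ is.
\end{lemma}

\begin{proof}
Every subset of $K\times\theta$ of size less than $\theta$ lies in a compact
subspace. In particular, $K\times\theta$ is a dense countably compact
subspace of $\widetilde X$, and the first assertion follows from
Proposition~\ref{prop:known}(5). The space $K\times\theta$ is also a union
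of $\theta$ compact sets, so it is $[\kappa,\lambda]$-compact under either
assumption on $\theta$. Its complement in $\widetilde X$ is a closed copy
of $X$.
\end{proof}

The isomorphism in the next proof is an instance of Okunev's construction
\cite{O}.

\begin{lemma}\label{lem:okunev}
Let $E$ be a nonempty closed subset of a compact space $Q$, and let
$P\subseteq R\subseteq Q\setminus E$. Suppose that $R$ and $P\cup E$ are
$[\kappa,\lambda]$-compact and that $P$ is not. Then there are two
$M$-equivalent pseudocompact spaces exactly one of which is
$[\kappa,\lambda]$-compact. If $\kappa>\omega_1$, the same statement holds
for final $\kappa$-compactness.
\end{lemma}

\begin{proof}
Collapsing $E$ to a point preserves the hypotheses, so assume that
$E=\{e\}$. Let $K$ be the topological sum of two copies $\{a_q:q\in Q\}$
and $\{b_q:q\in Q\}$ of $Q$. Let $L$ consist of two copies
$\{c_q:q\in Q\}$ and $\{d_q:q\in Q\}$ of $Q$, glued at the single point
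$c_e=d_e$, together with an isolated point $v$. Put
\begin{align*}
 X&=\{a_q:q\in R\}\cup\{b_q:q\in P\cup\{e\}\}\subseteq K,\\
 Y&=\{c_q:q\in R\}\cup\{d_q:q\in P\}\cup\{v\}\subseteq L.
\end{align*}
The space $X$ is $[\kappa,\lambda]$-compact. The space $Y$ is not, because
$c_e\notin Y$ and so $\{d_q:q\in P\}$ is closed in $Y$. Take
$\theta=\lambda^+$, or $\theta=\omega_1$ in the case of final
$\kappa$-compactness. By Lemma~\ref{lem:thick}, it remains to show that
$\widetilde X$ and $\widetilde Y$ are $M$-equivalent.

Define $\varphi:L\to F(K)$ and $\psi:K\to F(L)$ by
\begin{gather*}
 \varphi(c_q)=a_q,\qquad \varphi(d_q)=b_qb_e^{-1}a_q,\qquad \varphi(v)=b_e,\\
 \psi(a_q)=c_q,\qquad \psi(b_q)=d_qc_q^{-1}v.
\end{gather*}
The formulas for $\varphi$ agree at $c_e=d_e$, and $\psi(b_e)=v$.
Substitution shows that the homomorphisms extending $\varphi$ and $\psi$
are mutually inverse. Since $P\subseteq R$ and $\psi(b_e)=v$, they carry
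the subgroups generated by $Y$ and by $X$ onto each other.

Apply the same formulas on every level $\alpha\le\theta$. For example,
$(d_q,\alpha)$ is sent to $(b_q,\alpha)(b_e,\alpha)^{-1}(a_q,\alpha)$. The
resulting maps $\widetilde L\to F(\widetilde K)$ and
$\widetilde K\to F(\widetilde L)$ are continuous on each member of a finite
closed cover, and hence continuous. They induce a topological isomorphism
$F(\widetilde L)\to F(\widetilde K)$ which maps the subgroup generated by
$\widetilde Y$ onto the subgroup generated by $\widetilde X$. By
Lemma~\ref{lem:thick} and Proposition~\ref{prop:known}(4), these subgroups
are topologically isomorphic to $F(\widetilde Y)$ and $F(\widetilde X)$.
\end{proof}

\begin{theorem}\label{thm:singular}
Let $\kappa$ be singular and let $\lambda\ge\kappa$. Neither
$[\kappa,\lambda]$-compactness nor final $\kappa$-compactness is preserved
by $M$-equivalence of pseudocompact spaces.
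\end{theorem}

\begin{proof}
Let $P$ be a discrete space of size $\kappa$, let $Q=\beta P$, and let $E$
be the set of uniform ultrafilters on $P$. Write
$P=\bigcup_{i<\cf\kappa}P_i$ with $|P_i|<\kappa$, and put
$R=\bigcup_i\overline{P_i}$. Then $P\subseteq R\subseteq Q\setminus E$.

The space $R$ is a union of $\cf\kappa<\kappa$ compact sets, so it is
finally $\kappa$-compact. The same is true of $P\cup E$, because $E$ is
compact and each of its neighbourhoods omits fewer than $\kappa$ points of
$P$. The cover by singletons shows that $P$ is not
$[\kappa,\kappa]$-compact. Now apply Lemma~\ref{lem:okunev}.
\end{proof}

We denote the Lindel\"of number of a space $S$ by $\ell(S)$.

\begin{lemma}\label{lem:chain}
Let $\tau$ be an infinite cardinal, and let $(M_\alpha)_{\alpha<\theta}$ be
an increasing family of subspaces of a space $\Pi$, with
$\ell(M_\alpha)\le\tau$ for all $\alpha$. Then for every $\gamma<\theta$
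the subspace
\[
 P_\gamma=\bigcup_{\alpha\le\gamma}M_\alpha\times\{\alpha\}
\]
of $\Pi\times\theta$ satisfies $\ell(P_\gamma)\le\tau$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. If $\gamma$ is zero, a successor, or a limit
ordinal of cofinality at most $\tau$, then $P_\gamma$ is the union of
$M_\gamma\times\{\gamma\}$ and at most $\tau$ earlier sets $P_\alpha$.

Suppose that $\cf\gamma>\tau$, and fix an open cover of $P_\gamma$. Cover
$M_\gamma\times\{\gamma\}$ by at most $\tau$ open boxes
$V_k\times(\alpha_k,\gamma]$, each of whose traces on $P_\gamma$ lies in a
member of the given cover. Then $\alpha=\sup_k\alpha_k<\gamma$. Since the
family $(M_\xi)$ increases, these boxes cover $P_\gamma\setminus P_\alpha$.
The inductive hypothesis applies to $P_\alpha$.
\end{proof}

\begin{theorem}\label{thm:pcf}
Let $\fa$ be a set of fewer than $\kappa$ regular cardinals from the
interval $[\kappa,\lambda]$, and let $\cD$ be an ultrafilter on $\fa$ with
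$\cf(\prod\fa/\cD)>\lambda$. Then $[\kappa,\lambda]$-compactness is not
preserved by $M$-equivalence of pseudocompact spaces.
\end{theorem}

\begin{proof}
Put $\tau=|\fa|$ and $\theta=\cf(\prod\fa/\cD)$. Since $\theta>\lambda$,
the cardinal $\tau$ is infinite. Choose a sequence
$(f_\alpha)_{\alpha<\theta}$ in $\prod\fa$ which is increasing and cofinal
modulo $\cD$. Let $\Pi=\prod_{\rho\in\fa}(\rho+1)$ with the product
topology, and define continuous maps $\phi_\alpha:\Pi\to2^{\fa}$ by
\[
 \phi_\alpha(f)=\{\rho\in\fa:f(\rho)\le f_\alpha(\rho)\}.
\]
The sets $M_\alpha=\phi_\alpha^{-1}(\cD)$ increase with $\alpha$. As $\Pi$
is compact, $M_\alpha$ is a perfect preimage of a subspace of $2^{\fa}$,
which has weight at most $\tau$. Hence $\ell(M_\alpha)\le\tau$. Put
\[
 Q=\Pi\times(\theta+1),\quad E=\Pi\times\{\theta\},\quad
 R=\Pi\times\theta,\quad
 P=\bigcup_{\alpha<\theta}M_\alpha\times\{\alpha\}.
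\]
We check the hypotheses of Lemma~\ref{lem:okunev}.

The space $R$ is initially $\lambda$-compact, since $\theta$ is regular and
greater than $\lambda$. The set $E$ is compact, and each of its
neighbourhoods in $Q$ contains $\Pi\times(\gamma,\theta]$ for some
$\gamma<\theta$. By Lemma~\ref{lem:chain}, $\ell(P\cup E)\le\tau<\kappa$.

Finally, consider the open subsets
\[
 U_{\rho,\xi}=\{(f,\alpha)\in P:f(\rho)<\xi\}\qquad(\rho\in\fa,\ \xi<\rho)
\]
of $P$. There are at most $\lambda$ of them. They cover $P$, because each
$f\in M_\alpha$ satisfies $f(\rho)\le f_\alpha(\rho)<\rho$ for some $\rho$.
Take fewer than $\kappa$ pairs $(\rho,\xi)$. Every $\rho\in\fa$ is regular
and at least $\kappa$, so there is $f\in\prod\fa$ with $f(\rho)\ge\xi$ for
all the chosen pairs. By cofinality, $f\in M_\alpha$ for some $\alpha$. The
point $(f,\alpha)\in P$ lies in none of the chosen sets. Thus $P$ is not
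$[\kappa,\lambda]$-compact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(2)} and \textup{(3)}]
By Theorem~\ref{thm:singular}, we may assume that $\kappa$ is regular. In
both parts we find $\fa$ and $\cD$ as in Theorem~\ref{thm:pcf}.

\smallskip
(2) Let $\cf\lambda<\kappa$. Then $\lambda$ is singular and
$\kappa<\lambda$. Choose a cofinal set $\fa\subseteq[\kappa,\lambda)$ of
regular cardinals with $|\fa|=\cf\lambda$, and an ultrafilter $\cD$ on
$\fa$ containing all tails. Given $g_\xi\in\prod\fa$ for $\xi<\lambda$, put
\[
 g(\rho)=\sup\{g_\xi(\rho)+1:\xi<\sup(\fa\cap\rho)\}.
\]
Since $\rho$ is regular and $|\fa|<\rho$, we have $\sup(\fa\cap\rho)<\rho$
and $g(\rho)<\rho$. The function $g$ exceeds each $g_\xi$ on a tail of
$\fa$. Hence $\cf(\prod\fa/\cD)>\lambda$.

\smallskip
(3) For regular $\kappa$ we always have $u(\kappa,\lambda)\ge\lambda$, so
assume that $u(\kappa,\lambda)>\lambda$. Let $\chi$ be the least cardinal
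in $[\kappa,\lambda]$ with $u(\kappa,\chi)>\lambda$. For every set $B$ of
size less than $\chi$, the family $[B]^{<\kappa}$ has cofinality at most
$\lambda$. Therefore
\begin{equation}\label{eq:nocover}
 [\chi]^{<\kappa}\ne\bigcup_{B\in\mathcal B}[B]^{<\kappa}
 \qquad\text{whenever }\mathcal B\subseteq[\chi]^{<\chi}
 \text{ and }|\mathcal B|\le\lambda.
\end{equation}
Taking for $\mathcal B$ the proper initial segments of $\chi$, we get
$\cf\chi<\kappa$, and hence $\kappa<\chi$.

Next, $\cov(\chi,\chi,\tau^+,2)>\lambda$ for some $\tau$ with
$\cf\chi\le\tau<\kappa$. Otherwise the union of the covering families for
all these $\tau$ would contradict \eqref{eq:nocover}. By $\cov=\pp$, we
have $\pp_\tau(\chi)>\lambda$. Take $\fa$ and $\cD$ witnessing this
inequality. The bounded set $\fa\cap\kappa$ does not belong to $\cD$, so it
can be removed from $\fa$ without changing the ultraproduct.
\end{proof}

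In particular, $[\omega_1,\omega_n]$-compactness is an $l$-invariant for
every finite $n\ge1$, while $[\omega_1,\omega_\omega]$-compactness is not
an $M$-invariant. We also obtain the following characterization in ZFC.

\begin{corollary}\label{cor:regular}
Each of the properties of $[\kappa,\kappa]$-compactness and final
$\kappa$-compactness is an $A$-invariant if and only if it is an
$M$-invariant, if and only if $\kappa$ is regular.
\end{corollary}

\begin{proof}
For regular $\kappa$, apply Theorem~\ref{thm:A}(1) with $\lambda=\kappa$
and with all $\lambda=2^\tau$, $\tau\ge\kappa$. For singular $\kappa$, apply
Theorem~\ref{thm:singular}. Proposition~\ref{prop:known}(1) gives the
remaining implication.
\end{proof}

\section{The answer to Question~\ref{q:main} for
\texorpdfstring{$l$}{l}-equivalence and
\texorpdfstring{$\kappa=\omega$}{initial compactness}}\label{sec:linear}

Put
\[
 \Delta=\{p\in\beta\omega:p\cap\cZ=\varnothing\}.
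\]
This is a nonempty compact subset of $\beta\omega\setminus\omega$, and a set
$D\subseteq\omega$ belongs to some $p\in\Delta$ exactly when $D\notin\cZ$.
The statistical cluster points of a sequence are precisely its limits along
members of $\Delta$. Indeed, every such limit is a statistical cluster
point. Conversely, if $x$ is a statistical cluster point of $(w_n)$, then
the sets $\{n:w_n\in O\}\setminus B$, where $O$ is a neighbourhood of $x$
and $B\in\cZ$, form a filter base.

For a general linear homeomorphism, \eqref{eq:bounded} is not available:
the supports of the measures $\mu_{y_n}$ may grow along a sequence. We
therefore apply Lemma~\ref{lem:atom} to the limit measures, and then return
to the space by averaging. The first lemma shows that the limit measures
have finite supports; compare \cite[Section~2]{K}.

\begin{lemma}\label{lem:beta}
Let $X$ be pseudocompact and let $T:C_p(X)\to C_p(Y)$ be a linear
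homeomorphism. Then $T$ is an isomorphism of the Banach spaces
$C(\beta X)$ and $C(\beta Y)$. The measures $\mu_y=T^*\delta_y$ and
$\nu_x=(T^{-1})^*\delta_x$ have finite supports for all $y\in\beta Y$ and
$x\in\beta X$, and \eqref{eq:inverse} holds for all $y\in\beta Y$.
\end{lemma}

\begin{proof}
The space $Y$ is pseudocompact by Proposition~\ref{prop:known}(2), so the
first assertion follows from the closed graph theorem.

Suppose that some $\mu_y$ has infinite support. Then there are pairwise
disjoint open sets $V_k\subseteq\beta X$, $k<\omega$, and functions
$f_k\in C(\beta X)$ vanishing outside $V_k$, with $\mu_y(f_k)\ne0$. The set
\[
 \{y'\in\beta Y:(Tf_k)(y')\ne0\text{ for all }k\}
\]
is a nonempty $G_\delta$-set, so it contains a point $y'\in Y$. The finite
set $\supp\mu_{y'}$ then meets every $V_k$, which is impossible. The
measures $\nu_x$ are treated in the same way. Applying $(T^{-1})^*$ to
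$\mu_y$ gives \eqref{eq:inverse}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\Omega$ be a Baire space, let $K$ be compact, and let
$p\mapsto\sigma(p)$ be a weak$^*$ continuous map from $\Omega$ to the
nonzero finitely supported measures on $K$. Then there are a nonempty open
set $U\subseteq\Omega$, pairwise disjoint open sets
$V_1,\ldots,V_r\subseteq K$, and continuous maps $x_i:U\to V_i$ and
$q_i:U\to\R\setminus\{0\}$ such that
\[
 \sigma(p)=\sum_{i=1}^rq_i(p)\delta_{x_i(p)}\qquad(p\in U).
\]
\end{lemma}

\begin{proof}
For open $V\subseteq K$, put
$[V]=\{p:V\cap\supp\sigma(p)\ne\varnothing\}$. This set is open, being the
union of the sets $\{p:\sigma(p)(g)\ne0\}$ over all $g\in C(K)$ vanishing
outside $V$. Consequently, the sets $\{p:|\supp\sigma(p)|\le n\}$ are
closed, and one of them has nonempty interior $W$.

Choose $p_0\in W$ for which $r=|\supp\sigma(p_0)|$ is largest. Let
$V_1,\ldots,V_r$ be open neighbourhoods of the atoms of $\sigma(p_0)$ with
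disjoint closures, and put $U=W\cap\bigcap_i[V_i]$. For $p\in U$, the
measure $\sigma(p)$ has exactly one atom $x_i(p)$ in each $V_i$ and no
other atoms. The map $x_i$ is continuous because $x_i^{-1}(V)=U\cap[V]$ for
open $V\subseteq V_i$. The mass of $x_i(p)$ is $q_i(p)=\sigma(p)(g_i)$,
where $g_i\in C(K)$ equals $1$ on $V_i$ and $0$ on the other sets $V_j$. So
$q_i$ is continuous too.
\end{proof}

The next lemma is close in spirit to the results of \cite{MS}. Its
hypothesis is only a positive lower bound for the masses, which is all that
we can obtain from signed measures.

\begin{lemma}\label{lem:average}
Let $\cG$ be a filter on a set $S$, let $\varepsilon>0$, and let $(m_n)$ be
a sequence of nonnegative finitely supported measures on $S$ such that
\[
 \sup_nm_n(S)<\infty,\qquad
 \liminf_nm_n(G)\ge\varepsilon\quad(G\in\cG).
\]
Then there is a sequence $(w_n)$ in $S$ such that
$\{n:w_n\notin G\}\in\cZ$ for every $G\in\cG$.
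\end{lemma}

\begin{proof}
We first construct finitely supported probability measures $\pi_k$ with
$\pi_k(G)\to1$ for every $G\in\cG$. For infinite $D\subseteq\omega$, put
\[
 a(D)=\inf_{G\in\cG}\ \liminf_{n\in D}m_n(G).
\]
Choose recursively infinite sets $\omega=D_0\supseteq D_1\supseteq\cdots$
and members $G_1\supseteq G_2\supseteq\cdots$ of $\cG$ such that
\[
 m_n(G_k)<a(D_{k-1})+1/k\qquad(n\in D_k).
\]
Put $a=\sup_ka(D_k)<\infty$. Choose $n_1<n_2<\cdots$ with $n_k\in D_k$ and
$m_{n_k}(G_k)\ge\varepsilon/2$.

Fix $G\in\cG$ and $j\ge1$. Each $D_i$ contains almost all the numbers
$n_k$, so $\liminf_km_{n_k}(G_j\cap G)\ge a$. On the other hand,
$m_{n_k}(G_j)<a+1/j$ for $k\ge j$. Therefore
\[
 \limsup_km_{n_k}(G_k\setminus G)
 \le\limsup_km_{n_k}(G_j\setminus G)\le1/j.
\]
Since $j$ is arbitrary, the measures
$\pi_k=m_{n_k}(\,\cdot\cap G_k)/m_{n_k}(G_k)$ are as required.

\smallskip
Choose a nonempty finite sequence $W_k$ in $S$ whose empirical distribution
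is within $1/k$ of $\pi_k$ in total variation. Form $(w_n)$ by writing down
$k|W_{k+1}|$ copies of $W_k$ for $k=1,2,\ldots$ in turn. Fix $G\in\cG$. The
proportion $\eta_k$ of terms of $W_k$ outside $G$ tends to zero.

An initial segment of $(w_n)$ that ends within a copy of $W_{k+1}$ consists
of whole copies and a remainder, and the remainder accounts for at most
$1/k$ of its length. The proportion of terms outside $G$ in the whole
copies is a weighted mean of $\eta_1,\ldots,\eta_{k+1}$. The weight of each
fixed $\eta_j$ tends to zero as the segment grows, so this mean tends to
zero. Hence $\{n:w_n\notin G\}$ has density zero.
\end{proof}

\begin{theorem}\label{thm:S}
If $X$ has property \textup{(S)} and $Y$ is $l$-equivalent to $X$, then $Y$
has property \textup{(S)}.
\end{theorem}

\begin{proof}
The space $X$ is countably compact, so Lemma~\ref{lem:beta} applies to a
linear homeomorphism $T:C_p(X)\to C_p(Y)$. Suppose that a sequence
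$y:\omega\to Y$ has no statistical cluster point. Its extension
$y:\beta\omega\to\beta Y$ then maps $\Delta$ into $\beta Y\setminus Y$.

Apply Lemma~\ref{lem:local} to the map $p\mapsto\mu_{y(p)}$ on $\Delta$. On
a nonempty open subset of $\Delta$ we obtain
\[
 \mu_{y(p)}=\sum_{i=1}^rq_i(p)\delta_{x_i(p)},
 \qquad x_i(p)\in V_i\subseteq\beta X.
\]
Open subsets of $\Delta$ are Baire spaces, so we may apply the same lemma
successively to the maps $p\mapsto\nu_{x_i(p)}$, $i\le r$. By
\eqref{eq:inverse}, the hypotheses of Lemma~\ref{lem:atom} hold on the
resulting open set, with $\sigma_i(p)=\nu_{x_i(p)}$. Hence there are an
index $i$ and a set $D\subseteq\omega$, $D\notin\cZ$, such that all these
maps are defined on the compact set $\Delta_D=\{p\in\Delta:D\in p\}$ and
\[
 y(p)\in\supp\nu_{x_i(p)}\qquad(p\in\Delta_D).
\]
Since $y(p)\notin Y$, it follows that $x_i(p)\notin X$. Thus
$H=x_i(\Delta_D)$ is a nonempty compact subset of $V_i\setminus X$. Fix
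$\varepsilon>0$ such that $|q_i|>\varepsilon$ on $\Delta_D$.

\smallskip
Let $O$ be an open neighbourhood of $H$ in $\beta X$. Choose a continuous
function $g:\beta X\to[0,1]$ equal to $1$ on $H$ and to $0$ outside
$O\cap V_i$. Then $\mu_{y(p)}(g)=q_i(p)$ for $p\in\Delta_D$. By continuity,
the set $\{n\in D:|\mu_{y(n)}(g)|\le\varepsilon\}$ belongs to no member of
$\Delta_D$, so it has density zero. The variation $|\mu_{y(n)}|$ is
supported in $X$ and satisfies $|\mu_{y(n)}|(O\cap X)\ge|\mu_{y(n)}(g)|$.
Therefore
\begin{equation}\label{eq:mass}
 \{n\in D:|\mu_{y(n)}|(O\cap X)\le\varepsilon\}\in\cZ.
\end{equation}

\smallskip
Choose integers $N_k\to\infty$ with $|D\cap N_k|/N_k\to d>0$, and put
\[
 m_k=\frac1{N_k}\sum_{n\in D,\ n<N_k}|\mu_{y(n)}|.
\]
These are finitely supported measures on $X$ of mass at most $\|T\|$. By
\eqref{eq:mass}, $\liminf_km_k(O\cap X)\ge d\varepsilon$ for every open
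$O\supseteq H$. Apply Lemma~\ref{lem:average} to the filter generated by
the sets $O\cap X$. We obtain a sequence $(w_n)$ in $X$ such that
$\{n:w_n\notin O\}\in\cZ$ for every open $O\supseteq H$. Each point of $X$
has a neighbourhood disjoint from some such $O$. So $(w_n)$ has no
statistical cluster point in $X$, a contradiction.
\end{proof}

The next theorem shows that any failure of property (S) can be turned into
a failure of $l$-invariance.

\begin{theorem}\label{thm:notS}
Suppose that some initially $\lambda$-compact space $V$ does not have
property \textup{(S)}. Then some initially $\lambda$-compact space is
$l$-equivalent to a space that is not countably compact.
\end{theorem}

\begin{proof}
Let $(w_n)$ be a sequence in $V$ without statistical cluster points. Its
limits along the members of $\Delta$ form a nonempty compact subset of
$\beta V\setminus V$. Collapse this set to a point $z$ and call the quotient
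$K_0$. Then $V$ is a subspace of $K_0\setminus\{z\}$, and
$\{n:w_n\notin O\}\in\cZ$ for every neighbourhood $O$ of $z$. Hence the
measures $\pi_n=\frac1n\sum_{k<n}\delta_{w_k}$ satisfy
\begin{equation}\label{eq:cesaro}
 \pi_n(f)\to f(z)\qquad(f\in C(K_0)).
\end{equation}

Let $K$ be the topological sum of $K_0$ and a convergent sequence
$S=\{d_1,d_2,\ldots\}\cup\{d_\infty\}$. Let $L$ be obtained from $K_0$ by
attaching new isolated points $e_0,e_1,\ldots$ which converge to $z$. Put
\[
 X=V\cup S\subseteq K,\qquad Y=V\cup\{e_n:n<\omega\}\subseteq L.
\]
Define $T:C(K)\to C(L)$ by $Tf=f$ on $K_0$ and
\[
 (Tf)(e_0)=f(d_\infty),\qquad
 (Tf)(e_n)=f(d_n)-f(d_\infty)+\pi_n(f)\quad(n\ge1).
\]
Its inverse is given by $T^{-1}g=g$ on $K_0$ and
\[
 (T^{-1}g)(d_\infty)=g(e_0),\qquad
 (T^{-1}g)(d_n)=g(e_n)+g(e_0)-\pi_n(g)\quad(n\ge1).
\]
By \eqref{eq:cesaro}, both formulas produce continuous functions. Thus $T$
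is an isomorphism of Banach spaces.

Take $\theta=\lambda^+$ in Lemma~\ref{lem:thick}. Then $C(\widetilde X)$
equals $C(\widetilde K)$, which is the space of norm continuous maps from
$\theta+1$ to $C(K)$, and similarly for $\widetilde Y$. Applying $T$ on each
level gives a linear bijection
$\widetilde T:C(\widetilde X)\to C(\widetilde Y)$. All the points $w_k$ lie
in $V$. So the value of $\widetilde Tf$ at any point of $\widetilde Y$ is a
fixed finite linear combination of values of $f$ at points of
$\widetilde X$, and the corresponding statement holds for
$\widetilde T^{-1}$. Hence $\widetilde X$ and $\widetilde Y$ are
$l$-equivalent.

By Lemma~\ref{lem:thick}, $\widetilde X$ is initially $\lambda$-compact.
Since $z\notin Y$, the points $(e_n,\theta)$ form an infinite closed
discrete subset of $\widetilde Y$.
\end{proof}

\begin{lemma}\label{lem:bounds}
The cardinal $\fsc$ is well defined and
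$\add(\cN)\le\fsc\le\cof(\cN)$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{prop:known}(6). Let $\mathcal B$ be a cofinal
subfamily of $\cZ$ of size $\cof(\cN)$, and let $(w_n)$ be a sequence in an
initially $\cof(\cN)$-compact space. The closed sets
$\overline{\{w_n:n\notin B\}}$, $B\in\mathcal B$, have the finite
intersection property, so they have a common point. It is a statistical
cluster point of $(w_n)$.

Now let $\omega\le\lambda<\add(\cN)$, and put
$W=\beta\omega\setminus\Delta=\bigcup_{B\in\cZ}\overline B$. The sequence
$w_n=n$ has no statistical cluster point in $W$. Every subset of
$W\setminus\omega$ of size at most $\lambda$ lies in a compact set
$\overline B\setminus\omega$ with $B\in\cZ$. So $W\setminus\omega$ is
initially $\lambda$-compact. Every infinite subset of $\omega$ contains an
infinite member of $\cZ$, so each neighbourhood of $W\setminus\omega$ in $W$
is cofinite. Hence $W$ is initially $\lambda$-compact, and $\lambda<\fsc$.
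\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l}]
In view of Theorems~\ref{thm:S} and~\ref{thm:notS} and
Lemma~\ref{lem:bounds}, it remains to prove invariance for
$\lambda\ge\fsc$. Let $X$ be initially $\lambda$-compact and let $Y$ be
$l$-equivalent to $X$. Then $X$ has property (S), so $Y$ is countably
compact by Theorem~\ref{thm:S}. By Theorem~\ref{thm:A}(1), $Y$ is also
$[\rho,\rho]$-compact for every uncountable regular $\rho\le\lambda$.

Suppose that $Y$ is not initially $\lambda$-compact. Take an open cover
with no finite subcover whose size $\chi\le\lambda$ is least possible.
Write it as the union of an increasing chain of $\rho=\cf\chi$ subfamilies
of size less than $\chi$. Since $\rho$ is regular and $Y$ is
$[\rho,\rho]$-compact, one of these subfamilies covers $Y$. This
contradicts the choice of $\chi$.
\end{proof}

\begin{corollary}\label{cor:independent}
Initial $\mathfrak c$-compactness is an $l$-invariant. Initial
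$\omega_1$-compactness is an $A$-invariant, but whether it is an
$l$-invariant is independent of \textup{ZFC}.
\end{corollary}

\begin{proof}
We have $\fsc\le\cof(\cN)\le\mathfrak c$, so CH gives $\fsc\le\omega_1$.
Martin's Axiom together with $\mathfrak c>\omega_1$ gives
$\fsc\ge\add(\cN)>\omega_1$. Now apply Theorems~\ref{thm:A}(1)
and~\ref{thm:l}.
\end{proof}

\begin{corollary}\label{cor:final}
Assume $\cov=\pp$. For infinite cardinals $\kappa\le\lambda$, the following
are equivalent:
\begin{enumerate}
\item $[\kappa,\lambda]$-compactness is an $A$-invariant;
\item $[\kappa,\lambda]$-compactness is an $M$-invariant;
\item $\kappa$ is regular and $u(\kappa,\lambda)=\lambda$.
\end{enumerate}
It is an $l$-invariant if and only if \textup{(3)} holds and either
$\kappa>\omega$ or $\lambda\ge\fsc$.
\end{corollary}

\begin{proof}
Every $l$-invariant is an $A$-invariant, and every $A$-invariant is an
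$M$-invariant. The rest is contained in Theorems~\ref{thm:A}
and~\ref{thm:l}.
\end{proof}

\end{document}
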